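# Temperature estimation from the planar Ising magnetization field: a central limit theorem for a quadratic estimator and singularity of near-critical scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one sample of the near-critical planar Ising magnetization field determines the thermal perturbation, or mass. The estimator is a bias-corrected sum of squared block magnetizations at scale $r$. It converges almost surely and is asymptotically normal at rate $\sqrt{\log(1/r)}$, with an explicit variance. The results hold for every subsequential scaling limit, with a bounded measurable mass, a bounded magnetic field and arbitrary boundary conditions. Consequently, fields with different masses are mutually singular on every open set where the masses differ. Such a singularity was previously known for Fortuin–Kasteleyn crossing events. In contrast, the spins along a rectifiable curve have a law contiguous to the critical one.

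**Keywords:** Ising model, magnetization field, near-critical scaling limit, singular measures, central limit theorem.

**MSC Classification:** 82B20, 82B27, 60F05, 60G30.

## 1. Introduction

Near its critical point, the Ising model on $\delta\mathbb Z^2$ has a family of scaling limits. They are obtained by taking the inverse temperature $\beta_c+\delta m$ and the external field $\delta^{15/8}h$. The most direct observable of these limits is the magnetization field $\Phi$, the random distribution obtained by rescaling the spins. A basic question is whether the perturbations change the null sets of $\Phi$ in a bounded window, that is, whether their presence can be detected with certainty from one sample.

The magnetic direction is well understood. Camia, Garban and Newman [7, 8] construct the critical field and show that a magnetic field leaves its law locally absolutely continuous. Bowditch and Sun [5] show that a white noise magnetic field makes it singular. In the thermal direction, the limits of spin correlations are known for constant $m$ [12, 26, 28], but the comparison of laws has been carried out for other observables. Nolin and Werner [25] prove singularity for near-critical percolation interfaces. Garban and Kupiainen [17] prove it for the Ising model, for the crossing events of its Fortuin–Kasteleyn (FK) representation. The answer depends on what is observed, since Feng [16] obtains absolute continuity for a single spin interface.

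None of these results covers the thermal perturbation of $\Phi$, which records averages of spins and no connections. Even at criticality, recovering the interfaces from $\Phi$ is posed as an open problem in [6]. As far as we know, the singularity of the massive magnetization field has remained open, also for a constant mass in the whole plane.

We settle this question by reconstructing the mass. We define an explicit quadratic functional of $\Phi$, prove that it converges almost surely to $m$, and identify its fluctuations as white noise. The mass can be any bounded measurable function, a setting to which the Painlevé description of [28] does not apply. We then deduce that the mass decides local singularity, whereas the magnetic field and the boundary conditions are irrelevant to it.

Renormalized polynomial statistics are a familiar way to prove singularity, for Gaussian processes [3] and in constructive field theory [2, 20, 21]. The difficulty here is that the thermal perturbation is exactly borderline. The signal has order $\log(1/r)$ and the noise has order $\sqrt{\log(1/r)}$, so no loss in the decay exponent of correlations can be afforded. Our main tool, Proposition B.5, shows that spin-flip invariant observables forget boundary conditions at the sharp rate, for arbitrary inhomogeneous near-critical couplings. We derive it from the critical mixing rate of Duminil-Copin and Manolescu [15], by differentiating in the couplings as in Kesten's stability argument [24]. See [1] for stability of crossing probabilities under random couplings.

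Section 2 introduces the setting and the estimator. The limit theorems are in Section 3 and their consequences in Section 4, followed by conclusions in Section 5. Appendix A proves the theorems. Appendix B lists the published results that we use and establishes the mixing estimates.

## 2. Mass estimator: definition and assumptions

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, and $B(z,\rho)=\{y:\|y-z\|\le\rho\}$. Distances to sets refer to $\|\cdot\|$. An edge $e=xy$ is located at its lower left endpoint $x_e$, and its energy is $\varepsilon_e=\sigma_x\sigma_y-1/\sqrt2$.

Let $D\subset\mathbb R^2$ be open and let $\delta$ run through a sequence tending to zero. For each $\delta$, let $\mathbb P_\delta$ be a law of spins $\sigma_x=\pm1$ on $D\cap\delta\mathbb Z^2$. We assume the following.

**(A.I)** For every finite set $S$ of vertices whose neighbours lie in $D$, the conditional law of $\sigma_S$ given the other spins is proportional to
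$$
\exp\Big(\sum_{e=xy:\ e\cap S\neq\emptyset}(\beta_c+\delta m_e)\sigma_x\sigma_y+\delta^{15/8}\sum_{x\in S}h_x\sigma_x\Big),\qquad \beta_c=\tfrac12\log(1+\sqrt2).
$$
The numbers $m_e,h_x$ may depend on $\delta$, and are bounded in absolute value by a fixed $M\ge1$.

**(A.II)** There is $m\in L^\infty(D)$ such that $\frac{\delta^2}{2}\sum_e m_e\,g(x_e)\to\int mg$ for every $g\in C_c(D)$.

**(A.III)** The fields $\Phi_\delta(g)=\delta^{15/8}\sum_x g(x)\sigma_x$ converge in law in $H^{-3}_{\rm loc}(D)$ to a field $\Phi$.

Assumption (A.I) allows any boundary conditions, as well as infinite-volume states. The other two assumptions then hold along a subsequence. For (A.II) this is weak-$*$ compactness. For (A.III), tightness follows as in [7] from the local bound $\mathbb E\,\Phi_\delta(g)^2\le C\|g\|_\infty^2$, a consequence of the exponential moments in Section A.1.

Fix a smooth function $\psi\ge0$, not identically zero, supported in $B(0,1/8)$, and set
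$$
a=\iint\frac{\psi(x)\psi(y)}{|x-y|^{1/4}}\,dx\,dy,\qquad b=\iint\psi(x)\psi(y)|x-y|^{3/4}\,dx\,dy,\qquad A=2^{5/24}e^{3\zeta'(-1)}.
$$
Let $r=2^{-n}$ and $L=\log(1/r)$. For a dyadic square $Q$ of side $r$ and centre $z_Q$, put $\psi_Q(x)=r^{-15/8}\psi((x-z_Q)/r)$. For a Lipschitz function $f$ with compact support in $D$, the estimator of $\int mf$ is
$$
\widehat m_n(f)=\frac{r}{2AbL}\sum_Q f(z_Q)\big(\Phi(\psi_Q)^2-Aa\big).\tag{1}
$$
The correction $Aa$ is the mean of $\Phi(\psi_Q)^2$ in the critical plane. The estimator uses $\Phi$ only near the support of $f$, and requires no knowledge of $h$ or of the boundary conditions.

## 3. Limit theorems

**Theorem 3.1.** *Under (A.I)–(A.III), for every Lipschitz $f$ with compact support in $D$,*
$$
\widehat m_n(f)\longrightarrow\int mf\qquad\text{almost surely as }n\to\infty.
$$

**Theorem 3.2.** *Under the same assumptions,*
$$
\sqrt L\,\Big(\widehat m_n(f)-\int mf\Big)\longrightarrow\mathcal N\Big(0,\ \frac\pi8\int f^2\Big)
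$$
*stably in law. That is, the convergence holds jointly with $\Phi$, and the limit is independent of $\Phi$.*

The asymptotic variance contains no unknown quantity, so Theorem 3.2 directly gives confidence intervals. Since (1) is linear in $f$, the theorem also identifies the limiting error as a white noise.

**Remark 3.3.** For constant $m$ in the plane and $h=0$, Wu, McCoy, Tracy and Barouch [28] found that the two-point function at distance $t$ is
$$
At^{-1/4}\big(1+2mt\log(1/t)+O(t)\big).
$$
This agrees with the mean of (1). A statement about means does not imply singularity, because the fluctuations of $L\,\widehat m_n(f)$ also diverge.

**Remark 3.4.** Jiang [23] proves a central limit theorem for the total lattice energy at criticality. That statistic uses nearest-neighbour products, which are not defined for $\Phi$. In Theorem 3.2 the mesh is sent to zero first.

## 4. Singularity and equivalence

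**Theorem 4.1.** *Let $\Phi$ and $\Phi'$ arise from two families satisfying (A.I)–(A.III), with masses $m$ and $m'$. Let $D_0$ be an open subset of both domains.*

*(i) If $m\ne m'$ on a subset of $D_0$ of positive measure, the laws of $\Phi|_{D_0}$ and $\Phi'|_{D_0}$ are mutually singular.*

*(ii) Suppose that the two families use the same meshes, that $\overline{D_0}$ is a compact subset of both domains, and that $m_e=m'_e$ in a fixed neighbourhood of $\overline{D_0}$. Then these laws are equivalent.*

In particular, consider constant parameters $(m,h)$ and $(m',h')$, with limits taken along the same meshes. The two fields are locally equivalent if $m=m'$ and locally singular otherwise.

The next result shows that the open set in part (i) cannot be replaced by a curve, even if the individual spins are observed. Let $\mu$ denote the critical Ising measure on $\delta\mathbb Z^2$ with no field.

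**Theorem 4.2.** *Assume (A.I). Let $\Gamma\subset D$ be a compact set whose $t$-neighbourhood has area $O(t)$ as $t\to0$, for example a rectifiable curve. Let $\Gamma_\delta$ be the set of vertices within distance $\delta$ of $\Gamma$. There are $c,C>0$ such that, for all small $\delta$ and all events $E$ depending on the spins in $\Gamma_\delta$,*
$$
\mathbb P_\delta(E)\le C\mu(E)^c,\qquad \mu(E)\le C\,\mathbb P_\delta(E)^c .
$$

## 5. Conclusions

The mass of the near-critical Ising model is a local measurable function of its magnetization field. It is recovered by formula (1), with a Gaussian error of order $(\log(1/r))^{-1/2}$. Thus the singularity found in [17] for FK crossings is also visible in spin averages, while it is absent along rectifiable curves.

We do not prove that the subsequential limit is unique for a general mass, which is why Theorem 4.1(ii) is stated in terms of the lattice couplings. We also make no claim that (1) is efficient.

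## Appendix A: proofs

Throughout, $n$ is large and $\delta$ is small compared with $r$. Implicit constants may depend on $M$, $\psi$, the test functions and the set $U$ below. They never depend on $\delta$, $n$ or boundary conditions. We write $o_\delta(1)$ for a term that tends to zero as $\delta\to0$ with $n$ fixed, uniformly in boundary conditions. Boxes and grid lines are rounded to the lattice.

### A.1 Preliminary estimates

A measure is *admissible* in a region if it satisfies (A.I) there with $h=0$ and some masses bounded by $M$. For a box $B$ in that region, $P_BF$ is the conditional expectation of $F$ given the spins outside the interior of $B$. A function is *even* if it is invariant under the global spin flip, and $P_B$ preserves this property. We write $\operatorname{osc}F=\max F-\min F$.

Suppose that the functions $F_i$ depend on the spins in boxes $B_i$ with disjoint interiors. By the Markov property, replacing each $F_i$ by $P_{B_i}F_i$ does not change the expectation of their product, nor their joint cumulant. We call this operation *smoothing*. The third cumulant is denoted by $\kappa$.

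Proposition B.5 and Lemma B.1, applied with $\eta=M\delta$, give $\rho_*=\rho_*(M)>0$ such that the following hold for $\delta\le s\le\rho\le\rho_*$.

- **(M1)** If $F$ is even and depends on $B(z,s)$, then $\operatorname{osc}P_{B(z,\rho)}F\lesssim(s/\rho)\operatorname{osc}F$.
- **(M2)** $|P_{B(x,\rho)}\sigma_x|\lesssim(\delta/\rho)^{1/8}$.
- **(M3)** If $g$ is supported in $B(z,\rho)$ and $|g|\le k$, then $P_{B(z,\rho)}\exp(\rho^{-15/8}\Phi_\delta(g))\le C_k$.

**Removing the magnetic field.** Let $U\subset D$ be a finite union of closed dyadic squares whose interior contains the support of $f$. Put
$$
W=\delta^{15/8}\sum_{x\in U}h_x\sigma_x,\qquad \nu\propto e^{-W}\mathbb P_\delta .
$$
Then $\nu$ is admissible in $U$. Splitting $U$ into small squares and using (M3) and Hölder's inequality gives $\nu(e^{kW})\le C_k$ for every real $k$. By the Cauchy–Schwarz inequality, for $0\le\Psi\le1$,
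$$
\mathbb P_\delta(\Psi)\lesssim\nu(\Psi)^{1/2},\qquad\nu(\Psi)\lesssim\mathbb P_\delta(\Psi)^{1/2}.\tag{2}
$$
Fix $\rho_0\le\rho_*/10$ such that $B(z,10\rho_0)\subset U$ for all $z\in\operatorname{supp}f$. We will study
$$
X_Q=\Phi_\delta(\psi_Q)^2,\qquad T=\frac r{2Ab}\sum_Qf(z_Q)(X_Q-Aa).
$$
For fixed $n$, the law of $T$ under $\mathbb P_\delta$ converges to that of $L\,\widehat m_n(f)$.

**Probes.** An even function $F$ is a *probe* at $z$, of radius $s$ and strength $\alpha$, if it depends on $B(z,s)$ and $\operatorname{osc}P_{B(z,s)}F\le\alpha/s$. By (M1),
$$
\operatorname{osc}P_{B(z,\rho)}F\lesssim\alpha/\rho\qquad(s\le\rho\le\rho_*).\tag{3}
$$
The energy $\varepsilon_e$ is a probe of radius $\delta$ and strength $C\delta$. By (M3), $X_Q$ is a probe of radius $r/4$ and strength $Cr$. Both statements hold for all admissible couplings. In the next two lemmas, a bar denotes centring under the measure considered.

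**Lemma A.1.** *Let $F_i$ be probes at $z_i$, of radii $s_i$ and strengths $\alpha_i$.*

*(i) Suppose that $\max(s_1,s_2)\le\rho\le\rho_*$, and that the measure is admissible in boxes $B(z_1,\rho)$ and $B(z_2,\rho)$ with disjoint interiors. Then $|\operatorname{Cov}(F_1,F_2)|\lesssim\alpha_1\alpha_2/\rho^2$.*

*In (ii) and (iii), suppose that the measure is admissible in the plane and that $4\max(s_i,s_j)\le\|z_i-z_j\|\le\rho_*/2$ for $i\ne j$.*

*(ii) With $u=\|z_1-z_2\|$, the product $\bar F_1\bar F_2$ is a probe at $z_1$ of radius $2u$ and strength $C\alpha_1\alpha_2/u$.*

*(iii) If $u$ and $v$ are the smallest and largest distances among $z_1,z_2,z_3$, then*
$$
|\kappa(F_1,F_2,F_3)|\lesssim\frac{\alpha_1\alpha_2\alpha_3}{uv^2}.
$$

*Proof.* Part (i) follows by smoothing and (3). For (ii), smooth both factors in boxes of radius $u/2$. A centred function is bounded by its oscillation, so $|P_{B(z_1,2u)}(\bar F_1\bar F_2)|\lesssim\alpha_1\alpha_2/u^2$.

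For (iii), assume $u=\|z_1-z_2\|$. If $v\le20u$, smooth each $F_i$ in the box whose radius is half the distance to the nearest other point. This gives the bound $C\alpha_1\alpha_2\alpha_3/u^3$. If $v>20u$, write $\kappa=\operatorname{Cov}(\bar F_1\bar F_2,F_3)$ and apply (ii) and then (i). ∎

If $F_1,F_2$ are energies at distance less than $4\delta$, then $\bar F_1\bar F_2$ is trivially a probe of radius $6\delta$ and strength $C\delta$. Hence (iii) also holds in that case, with $u=\delta$, provided $z_3$ is at distance at least $4r$ and $s_3\le r$.

The edges close to $Q$ need a separate estimate. Set
$$
H_Q=\delta\sum_{\|x_e-z_Q\|\le4r}m_e\varepsilon_e .
$$

**Lemma A.2.** *For every measure admissible in $B(z_Q,8r)$, we have $|\operatorname{Cov}(X_Q,H_Q)|\lesssim r$. Moreover, $\bar X_Q\bar H_Q$ is a probe of radius $8r$ and strength $Cr^2$.*

*Proof.* For $x,y\in\operatorname{supp}\psi_Q$, let $u=\operatorname{dist}(x_e,\{x,y\})\vee\delta$ and $v=\|x-y\|\vee\delta$. Smooth $\varepsilon_e$ at radius $u/3$, and the two spins at radius $\min(u,v)/3$. Skip any smoothing whose radius is $O(\delta)$. By (M2) and (3),
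$$
|\operatorname{Cov}(\sigma_x\sigma_y,\varepsilon_e)|\lesssim\Big(\frac{\delta}{\min(u,v)}\Big)^{1/4}\frac\delta u.\tag{4}
$$
Summing over $x,y,e$, with all three integration variables ranging over $B(z_Q,4r)$, gives
$$
|\operatorname{Cov}(X_Q,H_Q)|\lesssim r^{-15/4}\iiint\frac{u^{-1/4}+v^{-1/4}}{u}\lesssim r .
$$

Let $B=B(z_Q,8r)$. Then $P_B(\bar X_Q\bar H_Q)$ is the conditional covariance, which is $O(r)$ by the first part, plus $P_B\bar X_Q\cdot P_B\bar H_Q$. By (3), $|P_B\bar X_Q|\lesssim1$ and $|P_B\bar H_Q|\lesssim\delta(r/\delta)^2(\delta/r)=r$. ∎

We will also use tilts of the critical measure. If $H$ is a finite sum of terms $\delta m_e\varepsilon_e$ and $0\le t\le1$, the measure proportional to $e^{tH}\mu$ is admissible in the plane. The $t$-derivative of an expectation is its covariance with $H$. The $t$-derivative of a covariance is the third cumulant with $H$.

### A.2 Step I. The mean

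We prove that
$$
\nu(T)=L\int mf+O(1)+o_\delta(1).\tag{5}
$$

Fix $Q$ with $z=z_Q\in\operatorname{supp}f$, and write $X=X_Q$. Let
$$
H'=\delta\sum_{4r<\|x_e-z\|\le\rho_0}m_e\varepsilon_e,\qquad \nu_{s,t}\propto e^{sH_Q+tH'}\mu .
$$
The measures $\nu$ and $\nu_{1,1}$ have the same couplings in $B(z,\rho_0/2)$, so (3) gives $|\nu(X)-\nu_{1,1}(X)|\lesssim r$. Integrating Lemma A.2 in $s$ gives $|\nu_{1,1}(X)-\nu_{0,1}(X)|\lesssim r$. By Taylor's formula,
$$
\nu_{0,1}(X)=\mu(X)+\operatorname{Cov}_\mu(X,H')+\int_0^1(1-t)\,\kappa_{\nu_{0,t}}(X,H',H')\,dt .
$$

Let $u$ and $v$ be the smallest and largest distances among $z,w,w'$. Lemma A.1(iii) bounds the cumulant by
$$
Cr\iint_{B(z,\rho_0)^2}\frac{dw\,dw'}{uv^2}\lesssim r .
$$
To see the last inequality, integrate first over the separation of the closest pair. This gives a factor $O(v)$, and $1/v$ is locally integrable in the plane.

Now let $\delta\to0$ and use the critical limits (K4) of Appendix B. The contribution of pairs of close spins is controlled by (M2) and (4). We obtain $\mu(X)\to Aa$ and, uniformly over the edges of $H'$, with $w=x_e$,
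$$
\delta^{-1}\operatorname{Cov}_\mu(X,\varepsilon_e)=\frac{Ar}{2\pi}\iint\frac{\psi(x)\psi(y)|x-y|^{3/4}\,dx\,dy}{|w-z-rx|\,|w-z-ry|}+o_\delta(1).
$$
The double integral equals $b|w-z|^{-2}+O(r|w-z|^{-3})$. Therefore (A.II) yields
$$
\nu(X_Q)=Aa+\frac{Abr}{\pi}\int_{4r<\|w-z_Q\|\le\rho_0}\frac{m(w)}{|w-z_Q|^2}\,dw+O(r)+o_\delta(1).
$$

Summing over the $O(r^{-2})$ squares gives $\nu(T)=\int mk_n+O(1)+o_\delta(1)$, where
$$
k_n(w)=\frac{r^2}{2\pi}\sum_{Q:\ 4r<\|w-z_Q\|\le\rho_0}\frac{f(z_Q)}{|w-z_Q|^2}.
$$
This function vanishes outside $U$. Since $f$ is Lipschitz, comparison with an integral gives $k_n(w)=Lf(w)+O(1)$ uniformly in $w$. This proves (5), with no regularity required of $m$.

### A.3 Step II. Covariances of the squared blocks

Write $d=\|z_Q-z_{Q'}\|$. Lemma A.1(i) and (M3) give, for centres in the support of $f$,
$$
|\operatorname{Cov}_\nu(X_Q,X_{Q'})|\lesssim\frac{r^2}{((d\vee r)\wedge\rho_0)^2}.\tag{6}
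$$
We also need the exact asymptotics under arbitrary boundary conditions.

**Lemma A.3.** *Let $40r\le d\le\rho/8$ and $\rho\le\rho_0$. Let $\nu'$ be admissible in $B(z_Q,\rho)$ with masses $m_e$. Then*
$$
\operatorname{Cov}_{\nu'}(X_Q,X_{Q'})=\frac{A^2b^2r^2}{4|z_Q-z_{Q'}|^2}+O\Big(\frac{r^3}{d^3}+\frac{r^2}{d\rho}+\frac{r^2}{d}\log\frac\rho d\Big)+o_\delta(1).
$$

*Proof.* Write $X=X_Q$ and $X'=X_{Q'}$. Let $H=\delta\sum_{e\subset B(z_Q,\rho)}m_e\varepsilon_e$ and $\nu_t\propto e^{tH}\mu$.

*Boundary conditions.* Centre $X$ and $X'$ under $\nu_1$. By Lemma A.1(ii), $\bar X\bar X'$ is a probe of radius $2d$ and strength $Cr^2/d$. Since $\nu'$ and $\nu_1$ have the same couplings in $B(z_Q,\rho)$, (3) gives
$$
|\nu'(\bar X\bar X')-\nu_1(\bar X\bar X')|\lesssim\frac{r^2}{d\rho},\qquad|\nu'(\bar X)\,\nu'(\bar X')|\lesssim\frac{r^2}{\rho^2}.
$$
So we may replace $\nu'$ by $\nu_1$.

*Mass.* The derivative of $\operatorname{Cov}_{\nu_t}(X,X')$ is $\kappa_{\nu_t}(X,X',H)$. By Lemmas A.2 and A.1(i), the parts $H_Q$ and $H_{Q'}$ of $H$ contribute $O(r^3/d^2)=O(r^2/d)$.

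For the other edges we use Lemma A.1(iii). Let $u(w)$ be the distance from $w$ to $\{z_Q,z_{Q'}\}$. These edges contribute at most
$$
Cr^2\Big(\int_{u(w)\le d}\frac{dw}{u(w)d^2}+\int_{d<u(w)\le\rho}\frac{dw}{d\,u(w)^2}\Big)\lesssim\frac{r^2}{d}\log\frac\rho d .
$$
So we may replace $\nu_1$ by $\mu$.

*Critical value.* Take $x_1,x_2\in\operatorname{supp}\psi_Q$ and $x_3,x_4\in\operatorname{supp}\psi_{Q'}$, and use the notation of (K4). The quantity $\log\chi$ is a mixed second difference of $\frac12\log|\cdot|$, hence it is $O(r_{12}r_{34}/d^2)$. It follows that
$$
\lim_{\delta\to0}\delta^{-1/2}\operatorname{Cov}_\mu(\sigma_{x_1}\sigma_{x_2},\sigma_{x_3}\sigma_{x_4})=\frac{A^2(r_{12}r_{34})^{3/4}}{4|z_Q-z_{Q'}|^2}\,\big(1+O(r/d)\big).
$$
By smoothing and (M2), the normalized covariance is dominated by $C(r_{12}r_{34})^{-1/4}$. Integrating against $\psi_Q,\psi_Q,\psi_{Q'},\psi_{Q'}$ completes the proof. ∎

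### A.4 Step III. Block decomposition and asymptotic variance

Put $\theta=L^{-1/4}$, and let $\ell$ be the power of $2$ in $[L^{-10},2L^{-10})$. For large $n$ we have $r\ll\theta\ell$, and $U$ is a union of dyadic squares of side $\ell$, which we call *cells*.

For dyadic $\lambda\in[r,\ell]$, let $\mathcal G_\lambda$ be generated by the spins on the grid lines of mesh $\lambda$ and the spins outside $U$. Given $\mathcal G_\lambda$, the squares of side $\lambda$ in $U$ are independent under $\nu$. Write $\mathcal G=\mathcal G_\ell$.

Call $Q$ *good* if $z_Q$ is at distance at least $\theta\ell$ from the grid of mesh $\ell$, and *bad* otherwise. With $Z_Q=rf(z_Q)X_Q/(2Ab)$, decompose
$$
T-\nu(T)=T_1+T_2+\sum_{\text{cells }\mathcal C}\xi_{\mathcal C},
$$
where
$$
T_1=\sum_{Q\text{ bad}}\big(Z_Q-\nu(Z_Q)\big),\qquad T_2=\sum_{Q\text{ good}}\big(\nu(Z_Q\mid\mathcal G)-\nu(Z_Q)\big),
$$
$$
\xi_{\mathcal C}=\sum_{Q\subset\mathcal C\text{ good}}\big(Z_Q-\nu(Z_Q\mid\mathcal G)\big).
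$$

**The two remainders.** There are $O(\theta r^{-2})$ bad squares in $U$. For each $Q$, the sum of (6) over $Q'$ is $O(L)$. Hence $\nu(T_1^2)\lesssim\theta L$.

In $T_2$ we may replace $Z_Q$ by $P_{B(z_Q,\theta\ell)}Z_Q$. By (3) and Lemma A.1(i), these functions have covariances at most $Cr^4/((d\vee\theta\ell)\wedge\rho_0)^2$. Conditional expectation decreases variance, so $\nu(T_2^2)\lesssim\log(1/(\theta\ell))\lesssim\log L$. Altogether,
$$
\nu(T_1^2)+\nu(T_2^2)\lesssim L^{3/4}.\tag{7}
$$

**The conditional variance.** We claim that, uniformly in the conditioning,
$$
\mathcal V:=\sum_{\mathcal C}\nu(\xi_{\mathcal C}^2\mid\mathcal G)=\frac\pi8L\int f^2+O(L^{3/4})+o_\delta(1).\tag{8}
$$
Fix a good square $Q$. We sum $f(z_{Q'})\operatorname{Cov}(X_Q,X_{Q'}\mid\mathcal G)$ over the good squares $Q'$ of the same cell, in three ranges.

- The terms with $d<40r$ contribute $O(1)$, by (M3).
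- The terms with $d>\theta\ell/8$ contribute $O(\theta^{-2})$, by Lemma A.1(i) with radius $\theta\ell/16$.
- For the remaining terms we apply Lemma A.3 with $\rho=\theta\ell$. Its error terms sum to $O(1)+o_\delta(1)$.

If $z_Q$ is at distance at least $2\theta\ell$ from the grid, every $Q'$ in the third range is good. The main terms then sum to
$$
\frac{A^2b^2}{4}\,2\pi f(z_Q)\log\frac{\theta\ell}{r}+O(1)=\frac{\pi A^2b^2}{2}f(z_Q)L+O(\log L).
$$
For the other $O(\theta r^{-2})$ good squares, they sum to $O(L)$. Multiplying by $r^2f(z_Q)/(4A^2b^2)$ and summing over $Q$ gives (8).

**The fourth moment.** We claim that
$$
\nu(\xi_{\mathcal C}^4)\lesssim\ell^4L^8.\tag{9}
$$
For $\lambda=\ell,\ell/2,\dots,2r$, consider the martingale increment $\nu(\xi_{\mathcal C}\mid\mathcal G_{\lambda/2})-\nu(\xi_{\mathcal C}\mid\mathcal G_\lambda)$. Given $\mathcal G_\lambda$, it is a sum of $(\ell/\lambda)^2$ independent centred terms, one for each square of side $\lambda$.

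Let $s_Q\ge r/2$ be the distance from $z_Q$ to the grid of mesh $\lambda/2$. Both conditional expectations of $Z_Q$ are averages of $P_{B(z_Q,s_Q)}Z_Q$, so they differ by $O(r^2/s_Q)$. Each of the independent terms is therefore $O(\lambda L)$, and the increment has $L^4$ norm $O(\ell L)$. There are $O(L)$ such increments.

Finally, given $\mathcal G_r$, the variable $\xi_{\mathcal C}-\nu(\xi_{\mathcal C}\mid\mathcal G_r)$ is a sum of at most $(\ell/r)^2$ independent centred terms. By (M3), each has conditional $L^4$ norm $O(r)$, so their sum has norm $O(\ell)$. Minkowski's inequality gives (9).

### A.5 Step IV. Proofs of Theorems 3.1 and 3.2

**Almost sure convergence.** By conditional independence, (8) and (9), for small $\delta$,
$$
\nu\Big(\Big(\sum_{\mathcal C}\xi_{\mathcal C}\Big)^4\Big)\le3\nu(\mathcal V^2)+\sum_{\mathcal C}\nu(\xi_{\mathcal C}^4)\lesssim L^2 .
$$
Together with (5) and (7), this shows that for each $\epsilon>0$ and all large $n$,
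$$
\limsup_{\delta\to0}\nu\Big(\Big|T/L-\int mf\Big|>\epsilon\Big)\le C_\epsilon n^{-5/4}.
$$
Take a union bound over $n_0\le n\le n_1$, apply (2), and let $\delta\to0$ using the portmanteau theorem. We obtain
$$
\mathbb P\Big(\max_{n_0\le n\le n_1}\Big|\widehat m_n(f)-\int mf\Big|>\epsilon\Big)\le C_\epsilon n_0^{-1/8}.
$$
Letting $n_1\to\infty$ and then $n_0\to\infty$ proves Theorem 3.1.

**Stable convergence.** Let $g\in C_c^\infty(D)$ be real, and choose $U$ so that it also contains the support of $g$. Put
$$
S=L^{-1/2}\Big(T-L\int mf\Big),\qquad Y=W+i\Phi_\delta(g),\qquad Y'=\nu(Y\mid\mathcal G).
$$
All limits below are taken first as $\delta\to0$ and then as $n\to\infty$.

We first show that $Y$ is nearly $\mathcal G$-measurable; a similar conditioning argument appears in [6]. Conditional independence of the cells and (M3) give $\nu|Y-Y'|^2\lesssim\ell^{-2}\ell^{15/4}$. Both $e^Y$ and $e^{Y'}$ are bounded in $L^2(\nu)$, the latter by Jensen's inequality. Thus $\nu|e^Y-e^{Y'}|\to0$.

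By (5) and (7), $S-L^{-1/2}\sum\xi_{\mathcal C}\to0$ in $L^2(\nu)$. Lyapunov's estimate for independent summands gives
$$
\Big|\nu\big(e^{itL^{-1/2}\sum\xi_{\mathcal C}}\,\big|\,\mathcal G\big)-e^{-t^2\mathcal V/(2L)}\Big|\le C|t|^3L^{-3/2}\sum_{\mathcal C}\nu\big(|\xi_{\mathcal C}|^3\,\big|\,\mathcal G\big).
$$
By (9), the right-hand side has mean $O(\ell L^6)$, which tends to zero. The left-hand side is bounded, so it tends to zero in $L^2(\nu)$.

Set $v=\frac\pi8\int f^2$. Using (8), we conclude that
$$
\mathbb E_\delta\big[e^{itS+i\Phi_\delta(g)}\big]=\frac{\nu(e^Ye^{itS})}{\nu(e^W)}=e^{-t^2v/2}\,\frac{\nu(e^{Y'})}{\nu(e^W)}+o(1)=e^{-t^2v/2}\,\mathbb E_\delta\big[e^{i\Phi_\delta(g)}\big]+o(1).
$$
Since $g$ is arbitrary, Theorem 3.2 follows. ∎

### A.6 Proof of Theorem 4.1

For (i), choose $f\in C_c^\infty(D_0)$ with $\int mf\ne\int m'f$. The event $\{\widehat m_n(f)\to\int mf\}$ depends only on the field in $D_0$. By Theorem 3.1, it has probability one for $\Phi$ and zero for $\Phi'$.

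For (ii), choose $U$ to be a neighbourhood of $\overline{D_0}$ on which the masses agree. By Lemma B.2, the corresponding measures $\nu$ and $\nu'$ give comparable laws to the spins in $D_0$, with constants independent of $\delta$. By (2),
$$
\mathbb P_\delta(\Psi)\lesssim\mathbb P'_\delta(\Psi)^{1/4}
$$
for all functions $0\le\Psi\le1$ of these spins, and the same holds with the two measures exchanged.

These inequalities pass to the limit when $\Psi$ is a continuous function of finitely many smooth averages of the field in $D_0$. Such functions approximate every indicator in $L^1$ of the sum of the two limit laws. Hence the laws have the same null sets. ∎

### A.7 Proof of Theorem 4.2

Take $U$ to be a neighbourhood of $\Gamma$. Put $H=\delta\sum_{e\subset U}m_e\varepsilon_e$ and $\nu_t\propto e^{tH}\mu$. By (2) and Lemma B.2, it suffices to compare $\nu_1$ with $\nu_0=\mu$.

Let $d_e=(\operatorname{dist}(x_e,\Gamma_\delta)\vee\delta)\wedge\rho_*$, and let $\tilde\varepsilon_e$ be the smoothed energies of Lemma B.4 under $\nu_t$. For $j\ge0$, define
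$$
H_j=\delta\sum_{e\subset U:\ 2^{-j-1}\rho_*<d_e\le2^{-j}\rho_*}m_e\tilde\varepsilon_e .
$$
Then $\frac d{dt}\nu_t(E)=\operatorname{Cov}_{\nu_t}(1_E,\sum_jH_j)$.

The sum $H_j$ has $O(2^{-j}\delta^{-2})$ terms. Lemma B.4 and Proposition B.5 therefore give
$$
\operatorname{osc}H_j\lesssim1,\qquad\operatorname{Var}H_j\lesssim(j+1)2^{-j}.
$$
By interpolation, $\|H_j-\nu_t(H_j)\|_p\lesssim2^{-j/(2p)}$ uniformly in $p\ge2$. The sum of these norms is $O(p)$, so Hölder's inequality yields
$$
\Big|\frac d{dt}\nu_t(E)\Big|\le Cp\,\nu_t(E)^{1-1/p}.
$$
For nonempty $E$, choose $p=p(t)=2+\log(1/\nu_t(E))$. The inequality becomes $|p'(t)|\le C'p(t)$. Hence $p(0)$ and $p(1)$ are comparable, which is the assertion. ∎

## Appendix B: some properties of the near-critical Ising model

Except in (K4), we work on $\mathbb Z^2$ with no magnetic field and with couplings satisfying $|\beta_e-\beta_c|\le\eta$. We write $\Lambda_R(x)$ for the box of radius $R$ around $x$, and $\Lambda_R=\Lambda_R(0)$. Non-integer radii are rounded down, which only affects constants. The critical FK measure is $\phi$. Standard facts about FK measures and the Edwards–Sokal coupling are in [19].

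### B.1 Known results

There are constants $c_0,C>0$ for which the following statements hold.

**(K1)** Let $1\le R\le c_0/\eta$. Under the FK measure on $\Lambda_{2R}$ with any boundary condition, $\Lambda_R$ is not connected to $\partial\Lambda_{2R}$ with probability at least $c_0$. With plus boundary conditions on $\Lambda_R$, we have $\langle\sigma_0\rangle^+\le CR^{-1/8}$.

At criticality these bounds are in [14]. For the constant coupling $\beta_c+\eta$, they follow from [13, Theorem 1.2] and [15, Theorem 1.4 and Section 2]. They hold for all our couplings by monotonicity.

**(K2)** Let $2s\le R$. If $E$ depends on the edges in $\Lambda_s$ and $E'$ on the edges outside $\Lambda_R$, then
$$
|\phi(E\cap E')-\phi(E)\phi(E')|\le C\,\frac sR\,\phi(E)\phi(E').
$$
This is [15, Theorem 1.6(ii),(v)]. For the Ising model, the mixing rate in that theorem has order $1/R$, by the energy density asymptotics of [22].

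**(K3)** Let $\mathcal A(s,R)$ be the event that the configuration restricted to $\Lambda_R\setminus\Lambda_{s-1}$ has two distinct clusters crossing this annulus. We take it to be the sure event when $R\le s$. Then, for $s\le R$,
$$
\phi(\mathcal A(s,R))\le C(s/R)^{1+c_0}.
$$
This follows from [15, Theorem 1.6(iv)] and the quasi-multiplicativity of arm events [9]. The exact exponent is $35/24$ [27].

**(K4)** On $\delta\mathbb Z^2$, write $r_{ij}=|x_i-x_j|$ and $\chi=(r_{13}r_{24}/(r_{14}r_{23}))^{1/2}$. Locally uniformly over distinct points, with $w=x_e$,
$$
\delta^{-1/4}\mu(\sigma_{x_1}\sigma_{x_2})\to Ar_{12}^{-1/4},\qquad
\delta^{-5/4}\operatorname{Cov}_\mu(\sigma_{x_1}\sigma_{x_2},\varepsilon_e)\to\frac{A}{2\pi}\,\frac{r_{12}^{3/4}}{|w-x_1||w-x_2|},
$$
$$
\delta^{-1/2}\mu(\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4})\to\frac{A^2}{(r_{12}r_{34})^{1/4}}\Big(\frac{\chi+\chi^{-1}}2+\frac{r_{12}r_{34}}{2\sqrt{r_{13}r_{14}r_{23}r_{24}}}\Big)^{1/2}.
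$$

These are the full-plane forms of the results of Chelkak, Hongler and Izyurov [10], [11, Theorem 1.2 and Sections 6–7]; the formulas go back to [4]. Our mesh is $\sqrt2$ times the mesh of [11], so $\varepsilon_e$ corresponds to $\delta/\pi$ times their continuum energy $\varepsilon$. The second limit is obtained from the third by their fusion rule $\sigma_{x_3}\sigma_{x_4}=r_{34}^{-1/4}(1+\frac12r_{34}\varepsilon+o(r_{34}))$.

The results of [11] are stated in bounded domains. By smoothing and Proposition B.5 with $\eta=0$, replacing the plane by a disc of radius $R$ changes the normalized correlations by $O(1/R)$. This bound is uniform in $\delta$. It is also uniform as $x_3\to x_4$ when $\sigma_{x_3}\sigma_{x_4}$ is replaced by $\delta^{-1/4}r_{34}^{-3/4}(\sigma_{x_3}\sigma_{x_4}-\mu(\sigma_{x_3}\sigma_{x_4}))$, a probe of bounded strength. The limits may therefore be interchanged. Fact (K4) is not used in the rest of this appendix.

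### B.2 Moments and ratio mixing

**Lemma B.1.** *Let $R\le c_0/\eta$ and $|g|\le k$. Then $|P_{\Lambda_R}\sigma_0|\lesssim R^{-1/8}$ and*
$$
P_{\Lambda_R}\exp\Big(R^{-15/8}\sum_{x\in\Lambda_R}g_x\sigma_x\Big)\le C_k .
$$

*Proof.* By the Griffiths–Ginibre inequality [18], the expectation of a product of spins is bounded in absolute value by its value with plus boundary conditions. With (K1), this gives the first claim. After expanding the exponential, it also reduces the second claim to a bound on $\langle e^{kJ}\rangle^+$, where $J=R^{-15/8}\sum_x\sigma_x$.

As in [7], the GHS inequality gives $\log\langle e^{kJ}\rangle^+\le k\langle J\rangle^++\frac{k^2}2\operatorname{Var}^+J$. By smoothing and the first claim, $\langle\sigma_x\sigma_y\rangle^+\lesssim(s_xs_y)^{-1/8}$, where $s_x=1\vee\min(\|x-y\|,\operatorname{dist}(x,\partial\Lambda_R))$ and $s_y$ is defined likewise. Summing gives $\langle J^2\rangle^+\lesssim1$. ∎

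**Lemma B.2.** *Let $1\le R\le c_0/\eta$, and let $S$ be a set of diameter at most $kR$. Suppose that two measures are Gibbs, with the same couplings, on $\{x:\operatorname{dist}(x,S)<R\}$. Then the probabilities they give to any configuration on $S$ differ by a factor of at most $C_k$.*

*Proof.* For $R<100$ this is the finite energy property, so assume $R\ge100$. Let $\Omega=\{x:0<\operatorname{dist}(x,S)<R\}$. Fix spins $\varsigma$ on $S$ and $\tau$ outside $S\cup\Omega$. Let $\phi_\Omega$ be the FK measure on the edges meeting $\Omega$, with all vertices outside $\Omega$ wired together.

Up to a factor independent of $(\varsigma,\tau)$, the partition function of $\Omega$ equals $\phi_\Omega(E)$. Here $E$ is the event that no open path joins two vertices outside $\Omega$ carrying different spins.

Divide the edges into three shells of width $R/3$, according to their distance from $S$. Let $E_1$ be the event that no open path in the first shell joins opposite spins of $\varsigma$. Define $E_3$ in the same way for the third shell and $\tau$. Let $N_i$ be the event that no open path crosses shell $i$. All these events are decreasing.

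Cover the middle line of shell $i$ by $O((k+1)^2)$ boxes of radius $R/100$. Then (K1) and the FKG inequality give $\phi_\Omega(N_i)\ge c_k>0$. Moreover,
$$
E_1\cap E_3\cap N_1\cap N_3\subset E\subset E_1\cap E_3 .
$$
Hence FKG gives $\phi_\Omega(E)\ge c_k^2\,\phi_\Omega(E_1)\phi_\Omega(E_3)$.

For the upper bound, let $\phi^*$ be $\phi_\Omega$ conditioned on all edges of the third shell being closed. By monotonicity, $\phi_\Omega(E_1\cap E_3)\le\phi^*(E_1)\phi_\Omega(E_3)$.

Now reveal the third shell and the clusters attached to it. On $N_2$ this exploration does not reach the first shell, and it leaves a free boundary condition. The remaining configuration is then dominated by $\phi^*$. Therefore $\phi_\Omega(E_1)\ge c_k\phi^*(E_1)$.

We have shown that $\phi_\Omega(E)$ is comparable to $\phi_\Omega(E_1)\phi_\Omega(E_3)$. The first factor depends only on $\varsigma$ and the second only on $\tau$. After normalization, the law of $\varsigma$ given $\tau$ is thus comparable to a law that does not depend on $\tau$. ∎

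### B.3 Sharp mixing of even observables

**Lemma B.3.** *Let $s\le R$. Let $F$ and $G$ be even functions of the spins in $\Lambda_s$ and on $\partial\Lambda_R$, respectively, both bounded by $1$. Then $|\operatorname{Cov}_\mu(F,G)|\lesssim s/R$.*

*Proof.* In the Edwards–Sokal coupling, let $F^\circ(\omega)$ and $G^\circ(\omega)$ be the conditional expectations of $F$ and $G$ given the FK configuration $\omega$. They depend only on the partitions that $\omega$ induces on $\Lambda_s$ and on $\partial\Lambda_R$.

Outside $\mathcal A(s,R)$, at most one cluster meets both sets. Given $\omega$ and the sign of that cluster, $F$ and $G$ are independent. Since they are even, their conditional means do not depend on that sign. Thus, by (K3),
$$
|\operatorname{Cov}_\mu(F,G)-\operatorname{Cov}_\phi(F^\circ,G^\circ)|\lesssim s/R .
$$

Let $J=\lfloor\log_2(R/s)\rfloor$, $s_j=2^js$ and $R_k=2^{-k}R$. For $0\le j\le J$, let $F_j$ be $F^\circ$ evaluated after closing all edges not contained in $\Lambda_{s_j}$. Put $F_{-1}=0$, $F_{J+1}=F^\circ$ and $u_j=F_j-F_{j-1}$.

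If $j\ge1$ and $u_j\ne0$, two vertices of $\Lambda_s$ are connected, but not within $\Lambda_{s_{j-1}}$. They then lie in distinct clusters of that box, both reaching its boundary. Hence $u_j$ vanishes outside $\mathcal A(s,s_j/2)$, and this is trivially true for $j=0$.

In the same way, closing the edges that meet the interior of $\Lambda_{R_k}$ gives $G^\circ=\sum_{k=0}^{J+1}v_k$. Here $v_k$ vanishes outside $\mathcal A(2R_k,R)$, and for $k\le J$ it does not depend on the edges meeting the interior of $\Lambda_{R_k}$. All the $u_j$ and $v_k$ are bounded by $2$.

If $4s_j\le R_k$, then (K2) and (K3) give
$$
|\operatorname{Cov}_\phi(u_j,v_k)|\lesssim\frac{s_j}{R_k}\,\phi|u_j|\,\phi|v_k|\lesssim\frac sR\,2^{-c_0(j+k)}.
$$
These terms sum to $O(s/R)$.

Otherwise, $u_j$ vanishes outside $\mathcal A(s,R_k/8)$. This event and $\mathcal A(2R_k,R)$ concern separated annuli, so (K2) and (K3) give
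$$
\phi|u_jv_k|+\phi|u_j|\,\phi|v_k|\lesssim(s/R)^{1+c_0}.
$$
There are at most $(J+2)^2$ such pairs, so they also contribute $O(s/R)$. ∎

Fix an integer $N\ge1$. Let $K=K(\eta,N)\ge1$ be the smallest constant such that
$$
\operatorname{osc}P_{\Lambda_R}F\le K\,\frac sR\,\operatorname{osc}F\tag{10}
$$
for all $1\le s\le R\le N$, all even $F$ depending on $\Lambda_s$, and all couplings with $|\beta_e-\beta_c|\le\eta$. This class of couplings is translation invariant, so (10) holds for boxes with any centre. The constant $K$ is the maximum of a continuous function over a finite-dimensional compact set, and it is continuous in $\eta$.

**Lemma B.4.** *Let $\nu$ be a Gibbs measure on $\mathbb Z^2$ for such couplings, and let $\Gamma$ be a nonempty set of vertices. Put $d_e=(\operatorname{dist}(x_e,\Gamma)\vee1)\wedge N$. Define $\tilde\varepsilon_e=P_{\Lambda_{d_e/2}(x_e)}\varepsilon_e$ if $d_e\ge2$, and $\tilde\varepsilon_e=\varepsilon_e$ otherwise.*

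*Then $\nu(F\varepsilon_e)=\nu(F\tilde\varepsilon_e)$ for every function $F$ of the spins in $\Gamma$. Moreover,*
$$
\operatorname{osc}\tilde\varepsilon_e\lesssim\frac K{d_e},\qquad|\operatorname{Cov}_\nu(\tilde\varepsilon_e,\tilde\varepsilon_{e'})|\lesssim\frac{K^2}{\max(d_e,\ d_{e'},\ \|x_e-x_{e'}\|\wedge N)^2}.
$$

*Proof.* The first two statements follow from the Markov property and (10). For the third, call the maximum $v$. We may assume $v\ge16$ and $d_e\ge d_{e'}$.

If $\|x_e-x_{e'}\|\ge2d_e$, smooth both variables at radius $v/2$. Otherwise $v\le2d_e$, and there are two cases. If $d_{e'}\ge d_e/4$, multiply the two oscillation bounds. If $d_{e'}<d_e/4$, then $\|x_e-x_{e'}\|>3d_e/4$, so $\tilde\varepsilon_{e'}$ can be smoothed at radius $d_e/4$. Each case gives $CK^2/v^2$. ∎

**Proposition B.5.** *There are universal constants $c_*,C_*>0$ such that $K(\eta,N)\le C_*$ whenever $\eta N\le c_*$.*

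*Proof.* We show that, for $\eta N\le c_0$ and universal $C_1,C_2$,
$$
K\le C_1+C_2\,\eta N\,K^3.\tag{11}
$$
This suffices. Choose $c_*\le c_0$ with $C_2c_*(2C_1)^3<C_1$. Then $K(0,N)\le C_1$, and (11) excludes the value $K=2C_1$ for $\eta\le c_*/N$. By continuity, $K<2C_1$ throughout this range.

*Reduction to a covariance.* Fix the couplings and $s\le R\le N$. We may assume $R\ge2^{10}s$, since otherwise (10) holds with the constant $2^{10}$. Replacing $F$ by $P_{\Lambda_s}F$ and normalizing, we may assume that $F$ depends on $\partial\Lambda_s$ and that $|F|\le1$. Put
$$
R'=\lfloor R/2\rfloor,\qquad H=\sum_{e\subset\Lambda_R}(\beta_e-\beta_c)\varepsilon_e,\qquad\nu_t\propto e^{tH}\mu .
$$
Let $G$ be the sign of $P_{\Lambda_{R'}}F-\nu_1(F)$. It is an even function of the spins on $\partial\Lambda_{R'}$. By Lemma B.2,
$$
\operatorname{osc}P_{\Lambda_R}F\le2\max P_{\Lambda_R}\big|P_{\Lambda_{R'}}F-\nu_1(F)\big|\lesssim\nu_1\big|P_{\Lambda_{R'}}F-\nu_1(F)\big|=\operatorname{Cov}_{\nu_1}(F,G).
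$$
At $t=0$, Lemma B.3 bounds this covariance by $Cs/R$. To prove (11), it therefore suffices to show that, for $0\le t\le1$,
$$
|\nu_t(\bar F\bar G\bar H)|\lesssim K^3\eta s,\tag{12}
$$
where bars denote centring under $\nu_t$. Indeed, $\eta s\le\eta N\,s/R$.

*Decomposition into shells.* Apply Lemma B.4 to $\nu_t$ with $\Gamma=\partial\Lambda_s\cup\partial\Lambda_{R'}$. In (12) we may replace each $\varepsilon_e$ by $\tilde\varepsilon_e$.

Let $u_i=2^is$, and let $I$ be the largest index with $u_I\le R/32$. Split the smoothed sum into parts $H_4,\dots,H_{I+1}$ as follows:

- $H_4$ contains the edges with $\|x_e\|\le u_4$;
- for $4<i\le I$, $H_i$ contains the edges with $u_{i-1}<\|x_e\|\le u_i$;
- $H_{I+1}$ contains the remaining edges. Note that $u_{I+1}$ is comparable to $R$.

For $i\le I$, the function $H_i$ depends only on $\Lambda_{2u_i}$. For $i>4$, it does not depend on the interior of $\Lambda_{u_i/4}$.

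The part $H_i$ has $O(u_i^2)$ edges, of which $O(u_iy)$ satisfy $d_e\le y$. Lemma B.4 therefore gives
$$
\nu_t(\bar H_i^2)\lesssim K^2\eta^2\sum_{e\text{ in }H_i}\log\frac{Cu_i}{d_e}\lesssim K^2\eta^2u_i^2 .
$$
Using an $L^2$ bound here avoids a logarithmic loss from the edges near $\Gamma$.

*Contribution of one shell.* Set $F_4=\bar F$, and $F_i=P_{\Lambda_{u_i/4}}\bar F$ for $i>4$. By (10), $|F_i|\lesssim Ks/u_i$. The even function $V_i=F_i\bar H_i$ satisfies
$$
\nu_t(\bar F\bar G\bar H_i)=\nu_t(V_i\bar G),\qquad\nu_t|V_i|\lesssim K^2\eta s .
$$
This already bounds the contribution of $i=I+1$ by $CK^2\eta s$.

For $i\le I$, the function $V_i$ depends only on $\Lambda_{2u_i}$. Lemma B.2 gives
$$
|P_{\Lambda_{4u_i}}V_i|\lesssim\nu_t|V_i|\lesssim K^2\eta s .
$$
Since $\bar G$ is centred and depends on $\partial\Lambda_{R'}$, a further application of (10) yields
$$
|\nu_t(V_i\bar G)|\le2\operatorname{osc}P_{\Lambda_{R'}}V_i\lesssim K^3\eta s\,\frac{u_i}{R}.
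$$
The sum over $i\le I$ is geometric. This proves (12), and the proposition follows. ∎
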